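\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\title{On the Connectivity of Friends-And-Strangers Graphs \\ of Biconnected Graphs: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\FS}{\mathsf{FS}}
\newcommand{\Cycle}{\text{Cycle}}
\newcommand{\Star}{\text{Star}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}

\begin{document}

\maketitle

\begin{abstract}
For graphs $X$ and $Y$ of the same order, the friends-and-strangers graph $\FS(X,Y)$ records how the vertices of $Y$, placed on those of $X$, can be rearranged by swapping pairs that are adjacent in both graphs. Settling a conjecture of Defant and Kravitz, Jeong proved that $\FS(X,Y)$ is connected whenever $X$ is biconnected and $\overline{Y}$ is a forest whose tree sizes have greatest common divisor $1$. We give a proof of about one page, which includes the case where $X$ is a cycle. It uses no ear decomposition, no computer check, and neither Wilson's theorem nor any other earlier result on friends-and-strangers graphs.
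\end{abstract}

\section{Introduction}

This article concerns the following construction of Defant and Kravitz.

\begin{definition}[\cite{DK}]
Let $X$ and $Y$ be simple graphs on $n$ vertices. The vertices of the \textbf{friends-and-strangers graph} $\FS(X,Y)$ are the bijections $\sigma: V(X) \to V(Y)$. An edge joins $\sigma$ to $\sigma \circ (a \ b)$ whenever
\begin{itemize}
    \item $\{a,b\} \in E(X)$, and
    \item $\{\sigma(a), \sigma(b)\} \in E(Y)$.
\end{itemize}
Traversing such an edge is called a \textbf{friendly swap} along $\{a,b\}$.
\end{definition}

\begin{example}
Let $X$ and $Y$ both be the path with edges $\{1,2\}$ and $\{2,3\}$. In one-line notation, the two components of $\FS(X,Y)$ have vertex sets $\{213, 123, 132\}$ and $\{231, 321, 312\}$.
\end{example}

\noindent One pictures the vertices of $Y$ as people, with $\sigma(x)$ standing at $x$. Two distinct people are friends if they are adjacent in $Y$, and strangers if they are adjacent in the complement $\overline{Y}$. Neighbors may trade places only if they are friends.

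\subsection{Prior Work}

Wilson \cite{Wilson} determined the components of $\FS(X, \Star_n)$ for biconnected $X$. Defant and Kravitz \cite{DK} described the components of $\FS(\Cycle_n, Y)$ through toric acyclic orientations. They deduced (Corollary 4.14) that this graph is connected exactly when $\overline{Y}$ is a forest with jointly coprime tree sizes, and conjectured (Conjecture 7.1) that the same condition suffices for every biconnected $X$.

Jeong \cite{Jeong} proved the conjecture. When $\overline{Y}$ has an isolated vertex, that proof appeals to Wilson's theorem and to a computer check for Wilson's exceptional graph. Otherwise it inducts on an open ear decomposition of $X$, starting from the theorem on cycles, with a long case analysis for the first ear. The second half of \cite{Jeong} treats a separate question about girth, which we do not consider.

Later, Wang, Lu, and Chen \cite{WLC}, Brunck and Kwan \cite{BK}, and Zhu \cite{Zhu} studied complete multipartite graphs $Y$. A graph with disconnected complement has a spanning complete bipartite subgraph, so Zhu's classification offers another route to Jeong's theorem. That route replaces Jeong's case analysis by the proof of the classification, and still relies on the earlier results for stars and cycles.

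\subsection{Main Results}

We give a short, self-contained proof of Jeong's theorem.

\begin{theorem}[{\cite[Theorem 1.3]{Jeong}}] \label{main}
Let $X$ and $Y$ be graphs on $n \geq 3$ vertices. Suppose that $X$ is biconnected, and that $\overline{Y}$ is a forest whose trees have sizes $n_1, \dots, n_r$ with $\gcd(n_1, \dots, n_r) = 1$. Then $\FS(X,Y)$ is connected.
\end{theorem}

\noindent The proof is in Section \ref{proof_section}. The new step is Lemma \ref{key}: the people on a non-spanning cycle of $X$ can be rearranged at will, provided that they do not all belong to one tree. Biconnectivity supplies a cycle that meets two trees through any given edge, so no induction on $X$ is needed.

Section \ref{hypothesis_section} is not needed for Theorem \ref{main}. There we reprove the converse for cycles, and show that for every other biconnected $X$ the coprimality condition can be weakened to $r \geq 2$.

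\section{Preliminaries}

\subsection{Notation}

\begin{itemize}
    \item A graph is \textit{biconnected} if it is connected and remains so after the deletion of any one vertex.
    \item A \textit{configuration} is a vertex of $\FS(X,Y)$. We write $\sigma \sim \tau$ if $\sigma$ and $\tau$ lie in the same component.
    \item Two configurations \textit{agree off} a cycle $\mathcal C$ of $X$ if they agree on $V(X) \setminus V(\mathcal C)$.
    \item $\overline{Y}|_S$ is the subgraph of $\overline{Y}$ induced by $S \subseteq V(Y)$. The \textit{trees} of a forest are its components, which we identify with their vertex sets. Thus people in different trees of a forest $\overline{Y}|_S$ are friends.
\end{itemize}

\subsection{Basic Properties}

We use two textbook facts.

\begin{proposition}[{\cite[Theorem 3.3]{Harary}}] \label{common_cycle}
In a biconnected graph on at least three vertices, any vertex and any edge lie on a common cycle.
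\end{proposition}

\noindent The second is that the transpositions along the edges of a connected graph generate all permutations of its vertices. It immediately gives the following criterion, which also appears in \cite[Lemma 2.9]{ADK}.

\begin{proposition} \label{criterion}
Suppose that $X$ is connected, and that $\sigma \sim \sigma \circ (a \ b)$ for every configuration $\sigma$ and every $\{a,b\} \in E(X)$. Then $\FS(X,Y)$ is connected.
\end{proposition}

\section{Connectivity For All Biconnected $X$} \label{proof_section}

Throughout this section, $X$ is connected and $\overline{Y}$ is a forest. In particular, every nonempty set of people has a member with at most one stranger in that set.

\subsection{Background: Swaps Along One Cycle}

We first prove what we need about cycles. A \textit{cyclic order} of a set is an arrangement of it around an oriented circle, taken up to rotation. The next proof is the classical leaf induction that shows the conjugacy of Coxeter elements (see \cite[Section 3.16]{Humphreys}).

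\begin{lemma} \label{orders}
Any cyclic order of a set $S \subseteq V(Y)$ can be turned into any other by repeatedly swapping two consecutive friends.
\end{lemma}

\begin{proof}
We induct on $|S|$. If $|S| \leq 2$, there is only one cyclic order. Otherwise, choose $\ell \in S$ with at most one stranger in $S$. Then $\ell$ can travel from any gap between the other people to any other gap: the two routes around the circle pass disjoint sets of people, so one of them passes only friends of $\ell$.

By induction, some sequence of swaps puts $S \setminus \{\ell\}$ in the desired order. Perform it with $\ell$ present, first sending $\ell$ to another gap whenever it separates the next pair to be swapped. Finally, send $\ell$ to its desired gap.
\end{proof}

\noindent Part (2) of the next lemma is the sufficiency half of \cite[Corollary 4.14]{DK}. Its proof slides blocks past one another, much as is done for complete multipartite graphs in \cite[Section 2]{Zhu}.

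\begin{lemma} \label{cycle}
Let $\mathcal C$ be a cycle in $X$, let $\sigma$ be a configuration, and put $S = \sigma(V(\mathcal C))$.
\begin{enumerate}
    \item If $\overline{Y}|_S$ has at least two trees, then friendly swaps along $\mathcal C$ can bring any $p \in S$ to any vertex of $\mathcal C$.
    \item If the trees of $\overline{Y}|_S$ have jointly coprime sizes, then $\sigma \sim \tau$ for every $\tau$ that agrees with $\sigma$ off $\mathcal C$. In particular, this holds if some member of $S$ has no stranger in $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Going clockwise from $p$, find the first person outside the tree of $\overline{Y}|_S$ that contains $p$. This person is a friend of everyone in that tree, and so can walk counterclockwise until it has swapped with $p$. This advances $p$ one step clockwise. Repeat as needed.

(2) We keep everyone off $\mathcal C$ fixed. Let $\rho_0$ be a configuration in which each tree of $\overline{Y}|_S$ occupies an arc of $\mathcal C$. For $j \in \mathbb Z$, obtain $\rho_j$ from $\rho_0$ by shifting everyone on $\mathcal C$ counterclockwise by $j$ steps. By Lemma \ref{orders}, each of $\sigma$ and $\tau$ is equivalent to some $\rho_j$.

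Let $T$ be a tree of $\overline{Y}|_S$. Read clockwise from the start of the arc of $T$, the configuration $\rho_j$ is a word $UW$, where $U$ lists $T$ and $W$ lists $S \setminus T$. Everyone in $U$ is a friend of everyone in $W$, so friendly swaps turn $UW$ into $WU$. That is, $\rho_j \sim \rho_{j+|T|}$ for every $j$ and every $T$. The sizes $|T|$ generate the group $\mathbb Z$, so all the $\rho_j$ are equivalent.
\end{proof}

\subsection{Non-Spanning Cycles}

If a leaf of $\overline{Y}$ stands on a cycle and its one stranger does not, then Lemma \ref{cycle}(2) applies. This observation is central to Jeong's proof \cite[Section 3.2]{Jeong}. Carrying a person around a cycle and swapping that person off it is also a known maneuver; see \cite[Lemma 4.1]{WLC} and \cite[Section 3]{Zhu}. Our point is that one such exit always suffices, if we take a leaf of the forest \emph{induced on the cycle}, and take it from a tree that does not contain the person who enters.

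\begin{lemma} \label{key}
Let $\mathcal C$ be a cycle in $X$ with $V(\mathcal C) \neq V(X)$, and let $\sigma$ be a configuration such that $S = \sigma(V(\mathcal C))$ meets at least two trees of $\overline{Y}$. Then $\sigma \sim \tau$ for every $\tau$ that agrees with $\sigma$ off $\mathcal C$.
\end{lemma}

\begin{proof}
Since $X$ is connected, it has an edge $\{v,w\}$ with $v \in V(\mathcal C)$ and $w \notin V(\mathcal C)$. Put $q = \sigma(w) = \tau(w)$. Choose a tree $T$ of $\overline{Y}$ that meets $S$ and does not contain $q$, so that $q$ is a friend of everyone in $T$. Choose $\ell \in S \cap T$ with at most one stranger in $S \cap T$, and hence at most one in $S$. If $\ell$ has none, we are done by Lemma \ref{cycle}(2). Otherwise, call this stranger $p$, and note that $p \in T$.

Starting from $\sigma$, bring $p$ to $v$ by Lemma \ref{cycle}(1), and then swap the friends $p$ and $q$ along $\{v,w\}$. Call the result $\sigma'$. Apply the same procedure to $\tau$ to obtain $\tau'$. Then $\sigma'$ and $\tau'$ agree off $\mathcal C$, and both place the set $(S \setminus \{p\}) \cup \{q\}$ on $\mathcal C$. This set contains $\ell$ and no stranger of $\ell$, so $\sigma' \sim \tau'$ by Lemma \ref{cycle}(2). Hence $\sigma \sim \sigma' \sim \tau' \sim \tau$.
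\end{proof}

\subsection{Biconnected Graphs}

\begin{proof}[Proof of Theorem \ref{main}]
Fix a configuration $\sigma$ and an edge $\{a,b\} \in E(X)$, and put $\tau = \sigma \circ (a \ b)$. By Proposition \ref{criterion}, it suffices to show that $\sigma \sim \tau$.

Since $n > 1$, coprimality forces $r \geq 2$. So there is a vertex $x$ such that $\sigma(x)$ and $\sigma(a)$ lie in different trees of $\overline{Y}$. By Proposition \ref{common_cycle}, some cycle $\mathcal C$ contains both $x$ and the edge $\{a,b\}$. The configurations $\sigma$ and $\tau$ agree off $\mathcal C$. If $\mathcal C$ spans $X$, then $\sigma \sim \tau$ by Lemma \ref{cycle}(2). If it does not, then $\sigma \sim \tau$ by Lemma \ref{key}.
\end{proof}

\section{On the Hypothesis on $Y$} \label{hypothesis_section}

\subsection{Necessity For Cycles}

The following is the other half of \cite[Corollary 4.14]{DK}. Together with Theorem \ref{main}, it characterizes the graphs $Y$ for which $\FS(X,Y)$ is connected for all biconnected $X$. We include a direct proof so that this characterization is self-contained as well.

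\begin{proposition}[\cite{DK}]
If $n \geq 3$ and $\FS(\Cycle_n, Y)$ is connected, then $\overline{Y}$ is a forest with jointly coprime tree sizes.
\end{proposition}

\begin{proof}
Label the cycle clockwise by $\mathbb Z / n\mathbb Z$. In a given configuration, let $d(y,z) \in \{1, \dots, n-1\}$ be the clockwise distance from a person $y$ to another person $z$. A friendly swap displaces each person $y$ by some $\delta(y) \in \{-1,0,1\}$, where $\sum_y \delta(y) = 0$. If $y$ and $z$ are strangers, they do not pass each other, so $d(y,z)$ changes by exactly $\delta(z) - \delta(y)$.

Suppose that $\overline{Y}$ has a cycle $y_1, \dots, y_k, y_{k+1} = y_1$, where $k \geq 3$. Then friendly swaps preserve $\sum_{i=1}^k d(y_i, y_{i+1})$. This sum is $n$ when $y_1, \dots, y_k$ stand in clockwise order and $(k-1)n$ when they stand in counterclockwise order, contradicting connectivity. So $\overline{Y}$ is a forest.

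Orient its edges arbitrarily, and let $g$ be the greatest common divisor of its tree sizes. Call $h: V(Y) \to \mathbb Z$ a \textit{lift} of $\sigma$ if $h(y) \equiv \sigma^{-1}(y) \pmod n$ for all $y$, and $h(z) - h(y) = d(y,z)$ for every oriented edge $y \to z$. Lifts exist because $\overline{Y}$ is a forest. Two lifts of $\sigma$ differ on each tree by a constant multiple of $n$, so $\sigma$ determines $\sum_y h(y)$ modulo $gn$. A friendly swap preserves this residue, since $h + \delta$ is a lift of the new configuration. Shifting everyone one step clockwise adds $n$ to it, since $h+1$ is then a lift. Connectivity therefore gives $gn \mid n$, so $g = 1$.
\end{proof}

\subsection{Biconnected Graphs Other Than Cycles}

Beyond guaranteeing two trees, the coprimality hypothesis of Theorem \ref{main} was used only for a spanning cycle. A chord lets us avoid that case. The resulting statement can also be extracted from \cite{DK, Wilson, Zhu}, so we claim only the proof.

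\begin{theorem}
Let $X$ be a biconnected graph on $n \geq 3$ vertices that is not a cycle, and let $\overline{Y}$ be a forest on $n$ vertices with at least two trees. Then $\FS(X,Y)$ is connected.
\end{theorem}

\begin{proof}
Take $\sigma$, $\{a,b\}$, $\tau$, and $\mathcal C$ as in the proof of Theorem \ref{main}. By Lemma \ref{key}, we may assume that $\mathcal C$ spans $X$. Then $\mathcal C$ has a chord $\{v,w\}$, which we label so that $v \notin \{a,b\}$. Its endpoints divide $\mathcal C$ into an arc $\mathcal P$ containing the edge $\{a,b\}$ and another arc $\mathcal Q$. The chord and $\mathcal P$ form a non-spanning cycle $\mathcal C'$.

If $\sigma(V(\mathcal C'))$ meets two trees, Lemma \ref{key} gives $\sigma \sim \tau$. Otherwise it lies in one tree $T$, and the people outside $T$ stand on inner vertices of $\mathcal Q$. The one nearest to $v$ along $\mathcal Q$ can walk to $v$, passing only members of $T$. These swaps avoid $a$ and $b$, so they can be made from $\tau$ as well as from $\sigma$ (an observation used in \cite{Bangachev}). The two resulting configurations agree off $\mathcal C'$ and place members of two trees on $\mathcal C'$, so they are equivalent by Lemma \ref{key}. Thus $\sigma \sim \tau$, and Proposition \ref{criterion} completes the proof.
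\end{proof}

\begin{thebibliography}{99}

\bibitem{ADK} N. Alon, C. Defant, and N. Kravitz. Typical and extremal aspects of friends-and-strangers graphs. \textit{J. Combin. Theory Ser. B} 158 (2023). arXiv:2009.07840.

\bibitem{Bangachev} K. Bangachev. On the asymmetric generalizations of two extremal questions on friends-and-strangers graphs. \textit{European J. Combin.} 104 (2022). arXiv:2107.06789.

\bibitem{BK} F. Brunck and M. Kwan. Books, hallways and social butterflies: a note on sliding block puzzles. Preprint, 2023.

\bibitem{DK} C. Defant and N. Kravitz. Friends and strangers walking on graphs. \textit{Combinatorial Theory} 1 (2021). arXiv:2009.05040.

\bibitem{Harary} F. Harary. \textit{Graph Theory}. Addison-Wesley, 1969.

\bibitem{Humphreys} J. E. Humphreys. \textit{Reflection Groups and Coxeter Groups}. Cambridge University Press, 1990.

\bibitem{Jeong} R. Jeong. On structural aspects of friends-and-strangers graphs. arXiv:2203.10337, 2022.

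\bibitem{WLC} L. Wang, J. Lu, and Y. Chen. Connectedness of friends-and-strangers graphs of complete bipartite graphs and others. arXiv:2302.00900, 2023.

\bibitem{Wilson} R. M. Wilson. Graph puzzles, homotopy, and the alternating group. \textit{J. Combin. Theory Ser. B} 16 (1974), 86--96.

\bibitem{Zhu} H. Zhu. The connectivity of friends-and-strangers graphs on complete multipartite graphs. \textit{Ann. Comb.} (2024), doi:10.1007/s00026-024-00740-z. arXiv:2307.08121.

\end{thebibliography}

\end{document}
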